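# Loss of grip at a no-slip wall: an exact law for flow-induced currents at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Das *et al.* showed that sheared Brownian ions drag the carriers in a neighbouring channel, and that the drift weakens at high shear. We derive this weakening for the full many-particle model, with smooth pair potentials of any strength. As the shear rate $\gamma\to\infty$, the drift behaves as $\alpha\gamma^{-2/3}$. For screened Coulomb coupling of either sign, $\alpha>0$ and the drift is eventually strictly decreasing. For plain Couette flow, $\alpha$ is an explicit equilibrium average, and we also find the next term, $\beta\ln\gamma/\gamma$. In that flow, if the ionic cores are small, opposite charges give a strictly larger $\alpha$ than like charges. Wall slip changes the law to $1/\gamma$, through a crossover that we compute.

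---

A liquid flowing over carbon nanotubes generates a voltage and a current that grow far more slowly than the flow speed [1,2]. Ghosh *et al.* [2] traced this to the Doppler shift of ionic fluctuations, which they modelled as a Gaussian force field carried by a uniform flow. They expected a no-slip wall to broaden the response, but did not calculate its effect. Das *et al.* [3] simulated interacting ions in a sheared flow beside a channel of carriers. They found that the drift rises, levels off and falls. It was larger in narrow channels, and larger for opposite charges than for like ones. Volokitin and Persson [4] later obtained a maximum in the drag from fluctuation electrodynamics. More recent work treats electronic drag and ionic friction microscopically [5,6]; see [7] for a review.

These theories describe a liquid that moves at a single velocity, through its equilibrium correlation or response functions. They leave three questions open for the model of [3]. Must the drift fall when the coupling is strong and the ions nearest the carriers hardly move? By what law does it fall? And how does the sign of the charge, which drops out of a Gaussian theory, enter?

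We answer these questions at high shear, without a closure or an expansion in the coupling. The mechanism can be pictured as follows. The field of a carrier pushes ions towards or away from a wall that they cannot cross. The flow confines the resulting density modulation to a layer of thickness $\delta\sim\gamma^{-1/3}$. Its amplitude is also of order $\delta$, so the force on the carrier is of order $\delta^2$. This thickness is Lévêque's [8], and such layers produce the exponent $2/3$ in other problems, for example Marangoni propulsion [9]. To our knowledge, the drag law, its many-particle amplitudes and the inequalities below are new.

## Model and Results

We set $k_BT=1$. There are $N$ ions at $(x_i,y_i)$ with $0\le y_i\le W$, and $M$ carriers at $(X_a,-z_a)$ with $d\le z_a\le d+w$. The streamwise coordinates have period $L$, and all walls reflect. As in [3], the carriers do not interact with one another, so the energy is

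$$U=\sum_{i<j}V_A(x_i-x_j,\,y_i-y_j)+\sum_{i,a}V(x_i-X_a,\,y_i+z_a).\tag{1}$$

Both potentials are smooth, periodic and even in $x$, and $V_A$ is also even in $y$. Write $V(x,h)=\sum_kV_k(h)e^{ikx}$ with $k\in(2\pi/L)\mathbb Z$. The $V_k$ are real, even in $k$, and decay rapidly in $k$ together with their derivatives.

By the *screened Coulomb model* we mean $V=\lambda e^{-\kappa R}/R$, summed over periodic images. Then

$$V_k(h)=\frac{2\lambda}{L}K_0(q_kh),\qquad q_k=\sqrt{k^2+\kappa^2},\tag{2}$$

with $\lambda>0$ for like charges and $\lambda<0$ for opposite charges. The potential $V_A$ has the same form, with constants $\lambda_A\ge0$ and $\kappa_A>0$, and with $R$ replaced by $\sqrt{R^2+\sigma^2}$. The gap $d>0$ and the core $\sigma>0$ remove the singularities of the potentials of [3]. They may be as small as one likes.

The ion and carrier positions obey

$$d\mathbf r_i=[\gamma u(y_i)\hat{\mathbf x}-D_A\nabla_iU]\,dt+\sqrt{2D_A}\,d\mathbf B_i,\qquad d\mathbf R_a=-D_B\nabla_aU\,dt+\sqrt{2D_B}\,d\mathbf B_a,$$

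where the $\mathbf B$'s are independent Brownian motions and $u(y)=\min(y,H)$ with $0<H\le W$. The simulations of [3] used $H=W/2$. Plain Couette flow is $H=W$.

Let $\Omega$ be the configuration space and $D$ the diagonal matrix of diffusivities. Define

$$T=\sum_iu(y_i)\partial_{x_i},\qquad E(f,\varphi)=\int_\Omega D(\nabla f+f\nabla U)\cdot\nabla\varphi .$$

The stationary Fokker–Planck equation, including the no-flux conditions, reads

$$E(\rho,\varphi)=\gamma\int\rho\,T\varphi\qquad\text{for all }\varphi\in H^1(\Omega).\tag{3}$$

By exchange symmetry the mean drift of a carrier is

$$v(\gamma)=ND_B\int\rho\,g,\qquad g=\partial_xV(x_1-X_1,\,y_1+z_1).\tag{4}$$

Throughout, $\delta=\gamma^{-1/3}$ and $\|\cdot\|$ is the $L^2$ norm. Constants $C$ may depend on every parameter except $\gamma$.

### The stationary state at high shear

Let $\mathcal I=\{\varphi\in H^1:T\varphi=0\}$. Reduction to such first integrals at large drift goes back to [10]. The sign argument below is of a kind standard for noncoercive elliptic problems [11].

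**Lemma 1.**

(a) Equation (3) has exactly one solution $\rho_\gamma$ with $\int\rho_\gamma=1$. It is positive, analytic in $\gamma$, and bounded in $H^1$ uniformly in $\gamma\ge0$.

(b) As $\gamma\to\infty$, $\rho_\gamma\to\rho_\infty$ and $\gamma\partial_\gamma\rho_\gamma\to0$ weakly in $H^1$. Here $\rho_\infty$ is the unique normalised element of $\mathcal I$ satisfying

$$E(\rho_\infty,\varphi)=0\qquad\text{for all }\varphi\in\mathcal I.\tag{5}$$

(c) $\rho_\infty$ is independent of every $X_a$. Its marginal $p(y,z)$ in $(y_1,z_1)$ satisfies $\int p(0,z)\,dz>0$. If $H=W$, then $\rho_\infty\propto e^{-\bar U}$, where $\bar U$ is the average of $U$ over all the $x_i$.

*Proof.* Let $f$ solve (3), or let $f\in\mathcal I$ solve (5). Test with $\varphi_\epsilon=\min(f^+,\epsilon)/\epsilon$, which lies in $\mathcal I$ if $f$ does. The transport term is the integral of $T$ applied to a function of $f$, so it vanishes. What remains gives

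$$\|\nabla\varphi_\epsilon\|\le C\,|\{0<f<\epsilon\}|^{1/2}\to0 .$$

Hence the indicator of $\{f>0\}$ is constant. The same holds for $-f$, so a nonzero solution has a strict sign. In particular, solutions of zero mean vanish, which proves both uniqueness claims.

On functions of zero mean, $E(f,\varphi)-\gamma\int fT\varphi$ is a compact perturbation of a coercive form. The Fredholm alternative therefore gives existence and analytic dependence on $\gamma$.

We next claim that, uniformly in $\gamma\ge0$,

$$\int f=0,\quad E(f,\cdot)-\gamma\int fT(\cdot)=\ell\quad\Longrightarrow\quad\|f\|_{H^1}\le C\|\ell\|_{(H^1)'}.\tag{6}$$

Otherwise there are $f_n$ with $\|f_n\|_{H^1}=1$, $\ell_n\to0$ and $\gamma_n\to\gamma\in[0,\infty]$. A weak limit $f$ has zero mean. If $\gamma$ is finite, $f$ solves (3). If $\gamma=\infty$, dividing by $\gamma_n$ shows that $Tf=0$, and $f$ solves (5). In both cases $f=0$, so $\|f_n\|\to0$ by compactness. Testing with $f_n$ then gives $\|\nabla f_n\|\to0$, a contradiction.

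Apply (6) to $\rho_\gamma-|\Omega|^{-1}$, for which $\ell$ is independent of $\gamma$. This gives the uniform bound. Every weak limit lies in $\mathcal I$ and solves (5), so $\rho_\gamma\to\rho_\infty$.

Differentiating (3) shows that $\gamma\partial_\gamma\rho_\gamma$ satisfies the equation in (6) with $\ell=E(\rho_\gamma,\cdot)$. This functional is bounded and vanishes on $\mathcal I$. So $\gamma\partial_\gamma\rho_\gamma$ is bounded, and its weak limits are zero-mean solutions of (5). They vanish.

For (c), expand $\varphi\in\mathcal I$ in modes $e^{i\sum k_ix_i}$. Each coefficient is supported where $\sum_ik_iu(y_i)=0$. Up to a null set, this requires $\sum_ik_i=0$, and $k_i=0$ whenever $y_i<H$. Thus elements of $\mathcal I$ are invariant under a common translation of all the ions.

Averaging over that translation replaces $V$ by $V_0$ in (5). The problem is then invariant under a shift of any $X_a$, and by uniqueness so is $\rho_\infty$. If $H=W$, elements of $\mathcal I$ are independent of all the $x_i$, and $e^{-\bar U}$ solves (5).

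Finally, test (5) with functions of $y_1$ alone. The density $n(y)=\int p\,dz$ then obeys $|n'|\le n\sup|\partial_{y_1}U|$. Since $\int n=1$, we have $n(0)>0$. ∎

### Loss of grip

Define

$$Q(z)=-\sum_{k>0}k^{1/3}V_k(z)V_k'(z),\qquad c=3^{-1/6}\,\Gamma(1/3)\approx2.23,$$

$$\alpha=c\,ND_BD_A^{2/3}\int_d^{d+w}p(0,z)\,Q(z)\,dz.\tag{7}$$

**Theorem 1.** For any $N$, $M$, $H$ and any potentials as in (1),

$$\lim_{\gamma\to\infty}\gamma^{2/3}v(\gamma)=\alpha,\qquad\lim_{\gamma\to\infty}\gamma^{5/3}v'(\gamma)=-\tfrac23\alpha.\tag{8}$$

In the screened Coulomb model, $\alpha>0$ for every $\lambda\ne0$. The drift then attains a positive maximum at a finite shear rate. Beyond some finite shear rate it is positive and strictly decreasing.

*Proof.* We insert a boundary-layer solution into (3). Let $\omega=e^{-i\pi/6}$ and

$$S(s)=\int_0^\infty e^{ist-t^3/3}dt,\qquad\Phi(s)=S(s)-S'(0)\frac{\mathrm{Ai}(\omega s)}{\omega\,\mathrm{Ai}'(0)} .$$

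Then $\Phi''+is\Phi=-1$ and $\Phi'(0)=0$. Integration by parts in $S$ and the decay of $\mathrm{Ai}(\omega s)$ give, for $s\ge0$,

$$\Phi=\frac{i}{1+s}+O\big((1+s)^{-2}\big),\qquad|\Phi^{(j)}|\le\frac{C}{(1+s)^{1+j}}\quad(j\le2).\tag{9}$$

We have $S(0)=3^{-2/3}\Gamma(\frac13)$, $S'(0)=i\,3^{-1/3}\Gamma(\frac23)$ and $\mathrm{Ai}(0)/\mathrm{Ai}'(0)=-3^{-1/3}\Gamma(\frac13)/\Gamma(\frac23)$. Hence

$$\Phi(0)=3^{-2/3}\Gamma(\tfrac13)\,e^{i\pi/3},\qquad2\,\mathrm{Im}\,\Phi(0)=c .$$

For $k>0$ set $\delta_k=(D_A/\gamma k)^{1/3}$, $F_k(y)=\delta_k^2\Phi(y/\delta_k)/D_A$ and $F_{-k}=\overline{F_k}$. These functions satisfy $D_AF_k''+i\gamma kyF_k=-1$ and $F_k'(0)=0$. Uniformly in $k\neq0$,

$$|F_k|\le\frac{C\delta^3}{\delta+y},\qquad|F_k'|\le\frac{C\delta^3}{(\delta+y)^2},\qquad\|F_k\|\le C\delta^{5/2},\qquad\int_0^W|F_k'|\,dy\le C\delta^2.\tag{10}$$

Write $e_k=e^{ik(x_1-X_1)}$, $g_k=ikV_k(y_1+z_1)$ and $G_k=g_k\,y_1/u(y_1)$. Take $\varphi=\sum G_kF_k(y_1)e_k$, where sums run over $k\ne0$. Then

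$$\gamma T\varphi=-g-D_A\sum g_kF_k''e_k .$$

Substitute this in (3) and integrate the $F_k''$ term by parts. With $J=\nabla\rho+\rho\nabla U$, we obtain the exact identity $\int\rho g=I_1+I_2+I_3$, where

$$\begin{aligned}
I_1&=-D_A\sum\int\rho\,(g_k\partial_{y_1}U-g_k')\,F_k'e_k,\\
I_2&=-\sum\int F_k\,DJ\cdot\nabla(G_ke_k),\\
I_3&=D_A\sum\int(g_k-G_k)J_{y_1}F_k'e_k-D_A\sum\int_{y_1=W}\rho\,g_kF_k'e_k .
\end{aligned}\tag{11}$$

Only $y_1\ge H$ contributes to $I_3$. Lemma 1 and (10) therefore give $I_3=O(\delta^3)$ and $I_2=O(\delta^{5/2})$.

Write $I_1=\sum\int_0^Wh_k(y)F_k'(y)\,dy$, where $h_k$ is the integral of $-D_A\rho\,(g_k\partial_{y_1}U-g_k')e_k$ over all variables except $y_1=y$. The $h_k$ are bounded in $H^1(0,W)$, with bounds that decay rapidly in $k$. Integrating by parts,

$$I_1=-\sum h_k(0)F_k(0)-\sum\int_0^Wh_k'F_k\,dy+O(\delta^3).\tag{12}$$

The second sum is $O(\delta^{5/2})$.

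Weak convergence in $H^1(0,W)$ implies uniform convergence, so $h_k(0)$ tends to its value for $\rho_\infty$. That density is independent of $X_1$. The only term of $U$ containing both $X_1$ and $y_1$ is the interaction of ion 1 with carrier 1. Averaging over $X_1$ thus leaves

$$h_k^\infty(y)=-ikD_A\int p(y,z)\,(V_kV_k')(y+z)\,dz.\tag{13}$$

Pairing $k$ with $-k$ in (12) gives

$$\int\rho g=-2\,\mathrm{Im}\,\Phi(0)\sum_{k>0}k\delta_k^2\int p(0,z)\,V_k(z)V_k'(z)\,dz+o(\delta^2).$$

This is the first limit in (8).

For the second, apply $\gamma\partial_\gamma$ to (11). The right side is bilinear in $\rho$ and the $F_k$, with coefficients independent of $\gamma$. When the derivative falls on $\rho$, the argument above gives $o(\delta^2)$, because $\gamma\partial_\gamma\rho\to0$ weakly. When it falls on $F_k$, it replaces $\Phi$ by $-\frac13(2\Phi-s\Phi')$. By (9) the bounds (10) still hold, and the value at $s=0$ is multiplied by $-2/3$. This proves the second limit.

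For the potential (2),

$$Q(z)=(2\lambda/L)^2\sum_{k>0}k^{1/3}q_kK_0(q_kz)K_1(q_kz),\tag{14}$$

which is positive and strictly decreasing. So $\alpha>0$ by Lemma 1(c). The remaining claims follow from (8), continuity and $v(0)=0$. ∎

The direction of the drift is thus fixed by the way the corrugation $V_k^2$ varies with distance. It does not follow from symmetry or from the second law. For example, $V=h\cos(2\pi x/L)$ has $Q<0$, and its carriers drift against the flow at high shear.

### The next term in Couette flow

For $H=W$, the density $p$ is an equilibrium pair density of the one-dimensional system with energy $\bar U$. In this case we can go one order further.

**Theorem 2.** If $H=W$, then

$$v(\gamma)=\alpha\gamma^{-2/3}+\beta\,\frac{\ln\gamma}{\gamma}+O(\gamma^{-1}),\tag{15}$$

$$\beta=\frac23ND_B\sum_{k>0}\int_d^{d+w}\Big[(D_A+D_B)\,p\,(k^2V_k^2+V_k'^2)-D_A\,\partial_y(p\,V_kV_k')\Big]_{y=0}dz,$$

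where $p=p(y,z)$ and $V_k=V_k(y+z)$.

The proof needs a rate of convergence in Lemma 1. Put $\|f\|_\delta^2=\|\nabla f\|^2+\delta^{-2}\|f\|^2$. On any section $\Sigma$ where one $y_i$ or $z_a$ is fixed, the trace inequality gives, for $\delta\le1$,

$$\|f\|_{L^2(\Sigma)}^2\le C\|f\|\,(\|f\|+\|\nabla f\|)\le C\delta\|f\|_\delta^2.\tag{16}$$

**Lemma 2.** If $H=W$, then $r=\rho_\gamma-\rho_\infty$ satisfies $\|r\|_\delta\le C\delta^{1/2}$ for large $\gamma$.

*Proof.* Let $P$ denote the average over all the $x_i$. We first prove a mixing inequality, of the kind used for passive scalars in [12]. If $Pf=0$ and $\delta$ is small, then

$$\|f\|_\delta\le C(\|\nabla f\|+\Lambda),\qquad\Lambda=\sup_{P\varphi=0}\frac{|\gamma\int fT\varphi|}{\|\varphi\|_\delta}.\tag{17}$$

Write $f=\sum_{\mathbf k\ne0}f_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}$ and $s=\mathbf k\cdot\mathbf y/(|\mathbf k|\delta)$. Choose $\varphi$ with coefficients

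$$\varphi_{\mathbf k}=\frac{-is\,f_{\mathbf k}}{|\mathbf k|(1+s^2)} .$$

Then $\|\varphi\|_\delta\le C\|f\|_\delta$, and $\gamma T\varphi$ has coefficients $\delta^{-2}s^2f_{\mathbf k}/(1+s^2)$. Hence

$$\delta^{-2}\sum\int\frac{s^2|f_{\mathbf k}|^2}{1+s^2}\le C\Lambda\|f\|_\delta .$$

For each $\mathbf k$, pick $i$ with $|k_i|\ge|\mathbf k|/\sqrt N$. Then $\int dy_i/(1+s^2)\le\pi\sqrt N\,\delta$. Also $\sup_{y_i}|f_{\mathbf k}|^2\le C\int|f_{\mathbf k}|(|f_{\mathbf k}|+|\partial_{y_i}f_{\mathbf k}|)\,dy_i$. Therefore

$$\delta^{-2}\sum\int\frac{|f_{\mathbf k}|^2}{1+s^2}\le C\|f\|_\delta\,\big(\delta\|f\|_\delta+\|\nabla f\|\big).$$

Adding the two bounds and absorbing the term of order $\delta$ proves (17).

Now put $\bar r=Pr$, $\tilde r=r-\bar r$ and $\tilde U=U-\bar U$. Equation (3) becomes

$$E(r,\varphi)-\gamma\int rT\varphi=\ell(\varphi):=-\int\rho_\infty D\nabla\tilde U\cdot\nabla\varphi.\tag{18}$$

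Integration by parts and (16) give $|\ell(\varphi)|\le C\delta^{1/2}\|\varphi\|_\delta$. Testing (18) with an arbitrary $\varphi$ such that $P\varphi=0$, and then with $\tilde r$, yields

$$\Lambda(\tilde r)\le C(\|\nabla\tilde r\|+\|r\|+\delta^{1/2}),\qquad\|\nabla\tilde r\|^2\le C(\|r\|+\delta^{1/2})\|\tilde r\|_\delta .$$

Together with (17), these imply

$$\|\tilde r\|_\delta\le C(\|r\|+\delta^{1/2}).\tag{19}$$

Finally, test with $\psi=\bar r/\rho_\infty$, for which $T\psi=0$ and $\ell(\psi)=0$. This gives

$$\int\rho_\infty D\nabla\psi\cdot\nabla\psi=-\int\tilde r\,D\nabla\tilde U\cdot\nabla\psi .$$

Since $\int\rho_\infty\psi=0$, the Poincaré inequality gives $\|\bar r\|_{H^1}\le C\|\tilde r\|$. Thus $\|r\|\le C\delta\|\tilde r\|_\delta$, which can be absorbed in (19). Since also $\|\bar r\|_\delta\le C\|\tilde r\|_\delta$, the lemma follows. ∎

*Proof of Theorem 2.* By Lemma 2 and (16), $r$ is $O(\delta)$ in $L^2$ on every section $y_1=\text{const}$. By (10), it contributes $O(\delta\cdot\delta^2)$ to $I_1$ and $O(\delta^{1/2}\cdot\delta^{5/2})$ to $I_2$. So we may replace $\rho$ by $\rho_\infty$ in (11), with error $O(\gamma^{-1})$.

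For smooth $f$, (9) gives

$$\int_0^WfF_k\,dy=f(0)\,\frac{i\ln\gamma}{3k\gamma}+O\Big(\frac{1+|\ln|k||}{\gamma}\,\|f\|_{C^1}\Big).\tag{20}$$

The first sum in (12) gives exactly the $\alpha$ term. By (13) and (20), the second sum contributes

$$-\frac{D_A\ln\gamma}{3\gamma}\sum_{k\ne0}\int\partial_y(pV_kV_k')\big|_{y=0}\,dz .$$

In $I_2$ we now have $J=\rho_\infty\nabla\tilde U$ and $G_k=g_k$. The density $\rho_\infty$ is independent of all streamwise coordinates, so only the interaction of ion 1 with carrier 1 survives the average. The ion and carrier gradients give the same expression, and

$$I_2=-(D_A+D_B)\sum_{k\ne0}ik\iint p\,(k^2V_k^2+V_k'^2)\,F_k\,dy\,dz .$$

Applying (20) and adding the contributions gives (15). ∎

### Sign of the charge and width of the channel

Let $\alpha_0$ be the value of (7) when $p$ is evaluated at $\lambda=0$. In Couette flow this is the term of order $\lambda^2$, so it does not depend on the sign of the charge. If $n_0(y)$ is the height density of one ion in the absence of carriers, then

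$$\alpha_0=c\,ND_BD_A^{2/3}\,\frac{n_0(0)}{2w}\sum_{k>0}k^{1/3}\big[V_k(d)^2-V_k(d+w)^2\big].$$

It is proportional to the mean of the decreasing function $Q$ across the channel, so it decreases with $w$.

**Theorem 3.** Consider the screened Coulomb model with $H=W$. Fix $\lambda>0$, two widths $w_1<w_2$, and all other parameters except $\sigma$. For all sufficiently small $\sigma$:

(a) $\alpha(\lambda)<\alpha_0<\alpha(-\lambda)$ at each of the two widths.

(b) For opposite charges and a fixed number of carriers, $\alpha(w_1)>\alpha(w_2)$.

We use the FKG inequality in the following form [13]. Suppose a probability density on a product of intervals satisfies $\mu(\mathbf s\vee\mathbf t)\mu(\mathbf s\wedge\mathbf t)\ge\mu(\mathbf s)\mu(\mathbf t)$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Then any two bounded functions that decrease in every coordinate have nonnegative covariance. This lattice condition is preserved under products.

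*Proof.* By dominated convergence, the Gibbs average (7) is continuous as $\sigma\to0$. It therefore suffices to prove the strict inequalities for this average at $\sigma=0$.

There the averaged ion–ion potential is $(2\lambda_A/L)K_0(\kappa_A|y|)$, which is convex for $y>0$. Order the ions by height. Each pair with $i<j$ then contributes a log-concave function of $y_j-y_i$, extended by zero to negative arguments. Such a factor satisfies the lattice condition, and hence so does the ionic density at zero coupling.

Let $f_\epsilon=\epsilon^{-1}\#\{i:y_i<\epsilon\}$, a decreasing function of the heights. Then

$$N\int p(0,z)Q(z)\,dz=\lim_{\epsilon\to0}\langle f_\epsilon\,Q(z_1)\rangle.\tag{21}$$

(a) Take opposite charges, so that $V_0$ is strictly increasing. Given the ion heights, $z_1$ has density proportional to $\exp[-\sum_iV_0(y_i+z)]$. Both this density and $Q$ decrease strictly in $z$. By Chebyshev's integral inequality, the conditional mean of $Q$ exceeds $w^{-1}\int Q\,dz$. By compactness, the excess is bounded below uniformly in the heights.

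Integrating out the carriers multiplies the ionic density by

$$\Big(\int e^{-\sum_iV_0(y_i+z)}dz\Big)^M,$$

which decreases in every $y_i$. By FKG, $\langle f_\epsilon\rangle$ is at least its value at zero coupling. Inserting both facts in (21) gives $\alpha>\alpha_0$. For like charges $V_0$ is strictly decreasing, and both inequalities reverse.

(b) For opposite charges, $-V_0(y+z)$ has a positive mixed derivative. The joint density of the ordered heights and the depths therefore satisfies the lattice condition. The measure at width $w_1$ is the measure at width $w_2$ conditioned on the decreasing event that all $z_a\le d+w_1$.

Put $Q^*(z)=\max\{Q(z),Q(d+w_1)\}$, which is positive and decreasing. By FKG,

$$\langle f_\epsilon Q\rangle_{w_1}=\langle f_\epsilon Q^*\rangle_{w_1}\ge\langle f_\epsilon Q^*\rangle_{w_2}.$$

Now let $\epsilon\to0$. Since $Q^*>Q$ for $z>d+w_1$, and $p(0,z)>0$, the claimed inequality is strict. ∎

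### Wall slip

The exponent $2/3$ depends on the ions being able to reach fluid at rest. To show this, replace $u$ by $u+b$, where $b$ is a slip length. For $\nu\ge0$ define

$$\Phi_\nu(s)=S(s+\nu)-S'(\nu)\frac{\mathrm{Ai}(\omega(s+\nu))}{\omega\,\mathrm{Ai}'(\omega\nu)},\qquad c(\nu)=2\,\mathrm{Im}\,\Phi_\nu(0).$$

Then $c(0)=c$, and $c(\nu)\sim2/\nu$ as $\nu\to\infty$.

**Theorem 4.** Let $0<H\le W$.

(a) For fixed $b>0$, $\gamma v(\gamma)$ has a finite limit as $\gamma\to\infty$.

(b) If $b=\xi(D_A/\gamma)^{1/3}$ with $\xi\ge0$ fixed, then

$$\gamma^{2/3}v\to-ND_BD_A^{2/3}\sum_{k>0}k^{1/3}\,c(\xi k^{1/3})\int_d^{d+w}p(0,z)\,V_k(z)V_k'(z)\,dz .$$

*Proof.* The transport operator becomes $T_b=T+b\sum_i\partial_{x_i}$. The Fourier argument in Lemma 1 shows that its kernel is $\mathcal I$ for every $b\ge0$. Also $T_b\varphi\to T\varphi$ in $L^2$ as $b\to0$. In both cases, therefore, the proof of Lemma 1 gives the $H^1$ bound and weak convergence to the same $\rho_\infty$.

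For (a), test with $\varphi=V(x_1-X_1,y_1+z_1)/(u(y_1)+b)$. Then $\gamma\int\rho g=E(\rho,\varphi)\to E(\rho_\infty,\varphi)$.

For (b), note that $\Phi_\nu''+i(s+\nu)\Phi_\nu=-1$ and $\Phi_\nu'(0)=0$. The function $\mathrm{Ai}'$ has no zeros on the ray $\omega[0,\infty)$. The Airy asymptotics then show that, for $j=0,1$, the ratio $\mathrm{Ai}^{(j)}(\omega(s+\nu))/\mathrm{Ai}'(\omega\nu)$ decays exponentially in $s$, uniformly in $\nu$. So (10) holds with $\Phi$ replaced by $\Phi_\nu$, where $\nu=b/\delta_k=\xi k^{1/3}$. The proof of the first limit in (8) now applies with $G_k=g_k\,(y_1+b)/(u+b)$. ∎

### Comparison with the simulations

Theorem 1 establishes the velocity weakening seen in [3], for the flow profile used there and at any coupling. It makes no use of a fluctuation–dissipation relation away from equilibrium. Together with Theorem 4, it shows that a no-slip wall retains its grip longer than a slipping one. This is a quantitative form of the broadening anticipated in [2]. The relevant measure of slip is its ratio to the boundary-layer thickness.

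In Couette flow, Theorem 3 gives the observed asymmetry between like and opposite charges. Attraction raises the ion density at the wall and draws the carriers towards it, while repulsion does the reverse. The theorem also gives the enhancement in narrow channels for opposite charges. It does so at fixed carrier number, whereas [3] fixed the carrier density.

The results are asymptotic in $\gamma$, and their error bounds are not uniform in $N$, $M$, $d$ or $\sigma$. Relative to the leading term, the logarithmic term in (15) carries a factor of order $D_B/D_A$, which was 100 in [3]. We therefore do not claim that those simulations reached the pure $-2/3$ slope. We have also not shown that the maximum is unique, or explained its shift to lower shear in narrower channels. A direct test of (15) would be a simulation in Couette flow, with $\alpha$ and $\beta$ obtained beforehand from the one-dimensional equilibrium system.

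## References

1. S. Ghosh, A. K. Sood and N. Kumar, *Science* **299**, 1042 (2003).
2. S. Ghosh, A. K. Sood, S. Ramaswamy and N. Kumar, *Phys. Rev. B* **70**, 205423 (2004).
3. M. Das, S. Ramaswamy, A. K. Sood and G. Ananthakrishna, arXiv:cond-mat/0505017; see also *Phys. Rev. E* **73**, 061409 (2006).
4. A. I. Volokitin and B. N. J. Persson, *Phys. Rev. B* **77**, 033413 (2008); arXiv:0910.5473.
5. B. Coquinot, L. Bocquet and N. Kavokine, *Phys. Rev. X* **13**, 011019 (2023).
6. D. Toquer, B. Coquinot, N. Kavokine and L. Bocquet, arXiv:2609.40142.
7. A. Sutter, P. Gispert, B. Coquinot, L. Bocquet and N. Kavokine, arXiv:2606.06693.
8. A. Lévêque, *Ann. Mines* **13**, 201 (1928).
9. H. Ender and J. Kierfeld, arXiv:2012.14433.
10. H. Berestycki, F. Hamel and N. Nadirashvili, *Commun. Math. Phys.* **253**, 451 (2005).
11. J. Droniou and J.-L. Vázquez, *Calc. Var. Partial Differ. Equ.* **34**, 413 (2009).
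12. D. Albritton, R. Beekie and M. Novack, arXiv:2105.12308.
13. C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, *Commun. Math. Phys.* **22**, 89 (1971); S. Karlin and Y. Rinott, *J. Multivariate Anal.* **10**, 467 (1980).
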